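\documentclass[a4paper,reqno,12pt]{amsart}

\usepackage{amsmath,amssymb}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Mloc}[1]{M_{\mathrm{loc}}({#1})}
\newcommand{\Mit}[2]{M_{\mathrm{loc}}^{({#1})}({#2})}
\newcommand{\qmax}{Q_{\mathrm{max}}(A)}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Tr}{Tr}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[lemma]{\bf Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{question}[lemma]{Question}

\begin{document}

\title{Transfinite Towers of Local Multiplier Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a separable, unital, primitive AF-algebra whose iterated local
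multiplier algebras increase strictly at every countable ordinal. In particular,
the third local multiplier algebra can differ from the second. For every infinite
cardinal $\kappa$ we obtain a $C^*$-algebra of density $\kappa$ whose tower grows
at each ordinal below $\kappa^+$. The separable example also shows that the maximal
$C^*$-algebra of quotients need not be an $AW^*$-algebra.
\end{abstract}

\maketitle

\section{Introduction}\label{sect:intro}

The local multiplier algebra $\Mloc A$ of a $C^*$-algebra $A$ is the direct limit of
the multiplier algebras of its closed essential ideals; the standard reference
is~\cite{AM03}. Pedersen introduced it in~\cite{Ped} in order to implement the
derivations of a separable $C^*$-algebra, and he asked whether a second application
of the construction gives anything new. Repeating it, and taking direct limits at
limit ordinals, one obtains a tower
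\[
A\subseteq\Mloc A\subseteq\Mit2A\subseteq\dots\subseteq\Mit\alpha A\subseteq\dots.
\]
By the work of Frank and Paulsen~\cite{FP}, all its terms lie in the injective
envelope $I(A)$, so the tower is eventually constant. Whether it stops after
finitely many steps is the natural continuation of Pedersen's question; see
\cite[Problem~6]{Frank}.

Ara and Mathieu answered Pedersen's question in the negative, with AF-algebras
in~\cite{AM06} and with a type~I algebra in \cite[Corollary~6.14]{AM08}. Argerami,
Farenick and Massey independently treated $C[0,1]\otimes K(\ell^2)$
in~\cite{AFM09}, and a systematic source of examples was given in~\cite{AM11}.
None of these examples goes beyond the second step. Indeed, $\Mit3A=\Mit2A$ if $A$
is separable and of type~I~\cite{Som}, if $A$ is separable and its primitive
spectrum contains a dense $G_\delta$ of closed points \cite[Theorem~3.2]{AM11},
and if $A$ is the continuous trace algebra of a Hilbert bundle~\cite{AFM13}.
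The survey~\cite{Mat} ends by noting that no algebra with $\Mit3A\ne\Mit2A$ seems
to be known, and we are not aware of a later example.

In this paper we show that there is no bound at all. For every infinite cardinal
$\kappa$ we construct a unital $C^*$-algebra $A$ of density $\kappa$ such that
\[
\Mit\alpha A\ne\Mit{\alpha+1}A\qquad\text{for every ordinal }\alpha<\kappa^+
\]
(Theorem~\ref{thm:main}). For $\kappa=\aleph_0$ one can take a primitive AF-algebra
all of whose proper quotients are finite-dimensional (Corollary~\ref{cor:sep}).
The tower of an algebra of density $\kappa$ has at most $2^\kappa$ distinct terms.
Our examples therefore have the largest possible number of them whenever
$2^\kappa=\kappa^+$.

After collecting some facts on injective envelopes in Section~\ref{sect:inj}, we
define the algebras in Section~\ref{sect:algebras}. They have finite-dimensional
representations $\pi_\sigma$ indexed by a tree~$\Lambda$. To each $\sigma$ we attach
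a projection in $\Mloc A$ which is far from $A$ but which, near $\pi_\sigma$, almost
annihilates elements of small rank. Summing over a set $S\subseteq\Lambda$ gives a
projection $m_S\in I(A)$. Its position in the tower turns out to be a combinatorial
invariant of~$S$. This invariant is studied in Section~\ref{sect:sets}, and the
correspondence is proved in Section~\ref{sect:tower} (Theorem~\ref{thm:exact}).
In Section~\ref{sect:qmax} we use one of the projections $m_S$ to answer
Questions~7.2 and~7.4 of~\cite{AM08} on the maximal $C^*$-algebra of quotients in
the negative.

Several ingredients have precedents. Sums of local multipliers which require
smaller and smaller ideals already occur in \cite{AM06,AM08,AM11}. Our separable
algebra is a just-infinite AF-algebra of the kind constructed by Grigorchuk, Musat
and R{\o}rdam~\cite{GMR}, with specially chosen multiplicities. The rank estimate
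is the familiar fact that a maximally entangled vector is almost orthogonal to
vectors of small Schmidt rank; compare~\cite{TH}. The invariant of $S$ is modelled
on the Cantor--Bendixson rank, and the tree used for uncountable $\kappa$ is the
partial order that collapses $\kappa$ in forcing, although no forcing is needed.

We do not determine the exact stage at which our towers stop. This and two related
problems are recorded in the last section.

\section{Injective Envelopes}\label{sect:inj}

Ideals are closed and two-sided unless stated otherwise. Let $A$ be a unital
$C^*$-algebra and let $E=I(A)$ be its injective envelope~\cite{Ham79}. This is an
injective $C^*$-algebra containing $A$, and the identity is the only complete
contraction on $E$ that fixes~$A$. We use three further facts.

\begin{enumerate}
\item[(E1)] $E$ is monotone complete, and $c^*(\sup a_i)c=\sup c^*a_ic$ for every
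bounded increasing net $(a_i)$ and every $c\in E$ \cite[Lemma~1.9]{Ham81}. Hence an
orthogonal family of projections has a \emph{sum} $q\in E$, the supremum of its
finite partial sums. It is a projection, and $\|qc\|$ is the supremum of $\|q_0c\|$
over the finite partial sums~$q_0$.

\item[(E2)] Let $D$ be a $C^*$-algebra with $A\subseteq D\subseteq E$. Then $I(D)=E$
\cite[Proposition~2.14]{AM08}. An essential ideal $J$ of $D$ has zero annihilator
in~$E$, its multiplier algebra is $M(J)=\{c\in E\mid cJ+Jc\subseteq J\}$, and
$\Mloc D$ is the closure in $E$ of the union of these algebras
\cite[Lemma~4.1 and Corollary~4.3]{FP}. Since $J=J^2$, the condition
$cJ+Jc\subseteq D$ suffices for $c\in M(J)$.

\item[(E3)] The supremum of an approximate identity of an ideal of $A$ is a central
projection in~$E$; see the end of \cite[Section~2]{AM08}. Together with (E1), this
shows that $KEL=0$ whenever $K$ and $L$ are ideals of $A$ with $KL=0$.
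\end{enumerate}

The next lemma is proved like \cite[Proposition~2.12]{AM08}.

\begin{lemma}\label{lem:meets}
If $A\subseteq D\subseteq E$, then every non-zero ideal of $D$ has non-zero
intersection with~$A$.
\end{lemma}

\begin{proof}
Suppose that $J\cap A=0$. The quotient map $\pi\colon D\to D/J$ is completely
isometric on~$A$, so there is a complete contraction $\varphi\colon D/J\to E$ such
that $\varphi\pi$ fixes~$A$. A completely contractive extension of $\varphi\pi$ to
$E$ must be the identity. Thus $J=0$.
\end{proof}

We abbreviate $\Mit\alpha A$ to $A_\alpha$. Thus $A_0=A$,
$A_{\alpha+1}=\Mloc{A_\alpha}$ and, for a limit ordinal~$\alpha$, $A_\alpha$ is the
closure of $\bigcup_{\beta<\alpha}A_\beta$ in~$E$. The \emph{length} of the tower is
the least $\alpha$ with $A_{\alpha+1}=A_\alpha$; from there on the tower is
constant. If $A$ has infinite density~$\kappa$, then $E$ embeds linearly into
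$B(\ell^2(\kappa))$. Hence there are at most $2^\kappa$ distinct terms.

\section{A Family of AF-Algebras}\label{sect:algebras}

We first choose the multiplicities. Let $\NN=\{0,1,2,\dots\}$ and, for $n\ge1$, let
$n^-$ be the exponent of $2$ in~$n$. All that matters is that $n^-<n$ and that each
value is taken infinitely often.

\begin{lemma}\label{lem:weights}
There are integers $N_n\ge2$ for $n\in\NN$ and $\mu(k,n)\ge N_k$ for $k<n$ such that
the numbers
\[
w(k,n)=\mu(k,n)/N_n,\qquad P(k,n)=\mu(k,n)+\sum_{k<j<n}P(k,j)\,\mu(j,n)
\]
satisfy
\begin{enumerate}
\item[\rm(i)] $w(k,n)=w(k,n^-)$ for $k<n^-$;
\item[\rm(ii)] $w(n^-,n)\le1/n$;
\item[\rm(iii)] $\sum_{k<j<n}P(k,j)\,w(j,n)<w(k,n)$ for $k<n$.
\end{enumerate}
In particular, $P(k,n)<2\mu(k,n)$, and $w(k,n)$ is decreasing in~$k$.
\end{lemma}

\begin{proof}
Put $N_0=2$. Suppose that the data are defined for all indices less than~$n$, and
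let $l=n^-$. Choose positive integers $c_{n-1},\dots,c_l$, in this order, with
$c_k>\sum_{k<j<n}P(k,j)c_j$. For a rational number $t>0$ put
\[
w(k,n)=w(k,l)\quad(k<l),\qquad w(k,n)=tc_k\quad(l\le k<n).
\]
Then (i) holds, and so does (iii) for $k\ge l$. For $k<l$, the left-hand side of
(iii) equals
\[
\sum_{k<j<l}P(k,j)\,w(j,l)+t\sum_{l\le j<n}P(k,j)\,c_j,
\]
and the first sum is less than $w(k,l)$ by induction. Thus (ii) and (iii) hold for
small~$t$. Finally, take a sufficiently large common denominator $N_n$ of the
$w(k,n)$ and put $\mu(k,n)=N_nw(k,n)$.
\end{proof}

From now on, $X$ is either a one-point set or an infinite set, and
$\kappa=\max\{|X|,\aleph_0\}$. Let $\Lambda$ be the tree of finite sequences in~$X$,
ordered by extension, and let $|\sigma|$ be the length of $\sigma\in\Lambda$. If $X$
is a point, then $\Lambda=\NN$. A subset of $\Lambda$ is \emph{cofinal} if it
contains an extension of every element, and \emph{large} if it is cofinal and upward
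closed. The intersection of two large sets is large. A \emph{subtree} is a subset
closed under taking initial segments.

Consider the directed graph with vertex set $\Lambda\cup\{*\}$ which has
$\mu(|\sigma|,|\tau|)$ edges from $\sigma$ to $\tau$ whenever $\sigma<\tau$, and
$N_{|\sigma|}$ edges from $*$ to each $\sigma\in\Lambda$. By a \emph{path} we mean a
finite directed path $\xi$ whose end vertex $r(\xi)$ lies in~$\Lambda$; paths of
length zero are allowed. Only finitely many paths end at a given vertex, and there
are $P(|\sigma|,|\tau|)$ paths from $\sigma$ to $\tau>\sigma$.

Let $H$ be the Hilbert space with orthonormal basis $(\delta_\eta)$ indexed by the
paths. Put $s_\xi\delta_\eta=\delta_{\xi\eta}$ if $\eta$ starts at $r(\xi)$, and
$s_\xi\delta_\eta=0$ otherwise. For the path of length zero at $\sigma$ this
operator is a projection~$p_\sigma$. We have $s_\xi^*s_\xi=p_{r(\xi)}$, and
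$s_\eta^*s_\xi=0$ unless one of $\xi,\eta$ extends the other.

\begin{definition}
We let $A$ be the closed linear span of $1$ and the operators $s_\xi s_\eta^*$ with
$r(\xi)=r(\eta)$.
\end{definition}

This is a unital $C^*$-algebra of density~$\kappa$. The finite-dimensional space
$H_\sigma$ spanned by the paths ending at $\sigma$ is invariant, and restriction
gives a representation $\pi_\sigma$ of $A$ onto $B(H_\sigma)$. Thus $A$ is
residually finite-dimensional.

For a finite subtree $F$, let $C_F$ be the span of $1$ and the $s_\xi s_\eta^*$ with
$r(\xi)=r(\eta)\in F$. For $\sigma\in F$ put
\[
p_\sigma^F=p_\sigma-\sum s_fs_f^*,
\]
where $f$ runs through the edges from $\sigma$ into~$F$. This is the projection onto
the paths which start at $\sigma$ and have no further vertex in~$F$. Splitting a
path at its last vertex in $F$, we see that the operators $s_\xi p_\sigma^Fs_\eta^*$,
where $r(\xi)=r(\eta)=\sigma\in F$, are matrix units which together with $1$
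span~$C_F$. Hence $C_F\cong\mathbb C\oplus\bigoplus_{\sigma\in F}B(H_\sigma)$, and
the component at $\sigma$ of $a\in C_F$ is $\pi_\sigma(a)$. In particular,
\begin{equation}\label{eq:germ}
a\,s_\eta p_\sigma^F=\sum_{r(\xi)=\sigma}\pi_\sigma(a)_{\xi\eta}\,s_\xi p_\sigma^F
\qquad(a\in C_F,\ r(\eta)=\sigma\in F).
\end{equation}
The algebras $C_F$ form a directed family with dense union in~$A$. As before, we
write $E=I(A)$.

\begin{lemma}\label{lem:ideals}
Let $A\subseteq D\subseteq E$. For an ideal $J$ of $D$ put
$W(J)=\{\sigma\in\Lambda\mid p_\sigma\in J\}$.
\begin{enumerate}
\item[\rm(a)] $W(J)$ is upward closed, and it is non-empty if $J\ne0$.
\item[\rm(b)] $p_\sigma Ep_\tau=0$ if $\sigma$ and $\tau$ are incomparable.
\item[\rm(c)] $J$ is essential if and only if $W(J)$ is large.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $f$ is an edge from $\sigma$ to $\tau$, then $p_\tau=s_f^*p_\sigma s_f$. So
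$W(J)$ is upward closed. A non-zero $J$ meets $A$ by Lemma~\ref{lem:meets}, and
therefore contains a simple summand of some~$C_F$. The unit of the summand
$\mathbb C$ dominates $p_\tau$ for $\tau\notin F$. The summand $B(H_\sigma)$ contains
$p_\sigma^F$, and $s_f^*p_\sigma^Fs_f=p_\tau$ for an edge $f$ from $\sigma$ to
$\tau\notin F$.

(b) No vertex can be reached from both $\sigma$ and $\tau$, so $p_\sigma Ap_\tau=0$.
Now apply (E3).

(c) Let $J$ be essential and $\sigma\in\Lambda$. By (a), the intersection of $J$
with the ideal generated by $p_\sigma$ contains some~$p_\tau$. By (b), $\tau$ is
comparable with~$\sigma$, and the larger of the two lies in $W(J)$. The converse
follows from~(a).
\end{proof}

For a large set $W$, the closed span $K_W$ of the $s_\xi s_\eta^*$ with
$r(\xi)=r(\eta)\in W$ is therefore an essential ideal of~$A$.

We now define the projections that will be placed in the tower. Fix
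$\sigma\in\Lambda$, write $N=N_{|\sigma|}$, and let $e_1,\dots,e_N$ be the edges from
$*$ to~$\sigma$. The $s_{e_i}s_{e_j}^*$ span an $N\times N$ matrix algebra
$M_\sigma$. Its unit will be denoted by $x_\sigma$, and $\pi_\sigma$ maps it
isomorphically onto $B(\pi_\sigma(x_\sigma)H_\sigma)$. The $x_\sigma$ are mutually
orthogonal. A \emph{neighbourhood} of $\sigma$ is a projection of the form
\[
y_\sigma^F=\sum_{i=1}^Ns_{e_i}p_\sigma^Fs_{e_i}^*\le x_\sigma,
\]
where $F$ is a finite subtree containing~$\sigma$. The neighbourhoods commute with
$M_\sigma$ and decrease as $F$ increases.

For each $\tau>\sigma$ choose distinct edges $f_1,\dots,f_N$ from $\sigma$
to~$\tau$, let $f_{N+1}=f_1$, and put
\[
u_{\sigma,\tau}=\frac1{\sqrt N}\sum_{i=1}^Ns_{e_if_i},\qquad
\tilde u_{\sigma,\tau}=\frac1{\sqrt N}\sum_{i=1}^Ns_{e_if_{i+1}},\qquad
m_{\sigma,\tau}=u_{\sigma,\tau}^{\vphantom*}u_{\sigma,\tau}^*.
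\]
All the $u_{\sigma,\tau}$ and $\tilde u_{\sigma,\tau}$ are partial isometries with
initial projection $p_\tau$, and their ranges are mutually orthogonal. The range
projections lie under $y_\sigma^F$ if $\tau\notin F$, and under
$x_\sigma-y_\sigma^F$ if $\tau\in F$. For a set $\Gamma$ of pairs $\sigma<\tau$ and
for $S\subseteq\Lambda$, we form in $E$ the sums
\[
m(\Gamma)=\sum_{(\sigma,\tau)\in\Gamma}m_{\sigma,\tau},\qquad
m_S=\sum_{\sigma\in S}\ \sum_{\tau>\sigma}m_{\sigma,\tau}.
\]
They commute with all neighbourhoods.

\begin{lemma}\label{lem:first}
Suppose that there is a large set $W$ such that, for each $\sigma\in W$, only
finitely many pairs $(\sigma,\tau)$ belong to~$\Gamma$. Then $m(\Gamma)\in A_1$.
\end{lemma}

\begin{proof}
Let $\xi$ be a path ending in~$W$. If $\xi$ is a single edge from~$*$, then
$m_{\sigma,\tau}s_\xi\ne0$ forces $\sigma=r(\xi)$. Otherwise
$m_{\sigma,\tau}s_\xi\ne0$ for at most one pair. In both cases
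$m(\Gamma)s_\xi\in A$. Hence $m(\Gamma)\in M(K_W)$ by (E2).
\end{proof}

\begin{lemma}\label{lem:local}
Let $\sigma\in\Lambda$, $N=N_{|\sigma|}$, and let $h\in M_\sigma$ be a projection of
rank~$d$.
\begin{enumerate}
\item[\rm(a)] $\lim_F\|y_\sigma^Fa\|=\|\pi_\sigma(x_\sigma a)\|$ for every $a\in A$.
\item[\rm(b)] $\|qh\|^2\le d/N$ for every finite sum $q$ of distinct projections
$m_{\sigma,\tau}$.
\item[\rm(c)] If $\sigma\in S$ and $y$ is a neighbourhood of~$\sigma$, then
$\dist(m_Shy,A)\ge d/(2N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $a\in C_F$ and $\sigma\in F$, then $y_\sigma^Fa$ lies in the summand
$B(H_\sigma)$ of $C_F$, where it corresponds to $\pi_\sigma(x_\sigma a)$. The general
case follows by approximation.

(b) Let $a\in C_F$, $\sigma\in F$, and let $f,f'$ be edges from $\sigma$ that end
outside~$F$. By~\eqref{eq:germ},
$s_{e_if}^*\,a\,s_{e_jf'}=\delta_{ff'}\,\pi_\sigma(a)_{e_ie_j}\,p_{r(f)}$. For
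$\tau,\tau'\notin F$ above $\sigma$ it follows that
\begin{equation}\label{eq:trace}
u_{\sigma,\tau}^*\,a\,u_{\sigma,\tau'}^{\vphantom*}
=\tilde u_{\sigma,\tau}^*\,a\,\tilde u_{\sigma,\tau'}^{\vphantom*}
=\delta_{\tau\tau'}\,\frac{\Tr\pi_\sigma(x_\sigma a)}N\,p_\tau.
\end{equation}
Taking $a=h$ and for $F$ the set of initial segments of $\sigma$, we get
$qhq=(d/N)q$.

(c) Let $a\in C_F$, where $F$ is so large that $\sigma\in F$ and $y_\sigma^F\le y$.
Choose $\tau>\sigma$ outside $F$ and write $u=u_{\sigma,\tau}$,
$\tilde u=\tilde u_{\sigma,\tau}$. Then $yu=u=m_Su$ and $m_S\tilde u=0$. With
$c=m_Shy-a$, equation~\eqref{eq:trace} gives
\[
u^*cu-\tilde u^*c\tilde u=u^*hu=(d/N)\,p_\tau.
\]
Hence $2\|c\|\ge d/N$.
\end{proof}

\section{A Hierarchy of Subsets of the Tree}\label{sect:sets}

For $\rho\in\Lambda$ and $j\ge1$ put
\[
T(\rho,j)=\{\sigma>\rho\mid w(|\rho|,|\sigma|)\ge1/j\}.
\]
These sets increase with $j$, and their union consists of all proper extensions
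of~$\rho$. By Lemma~\ref{lem:weights} they decrease as $\rho$ increases, and
\begin{equation}\label{eq:rank}
\rank\pi_\sigma(p_\rho)\le\frac2j\,N_{|\sigma|}
\qquad\text{for }\sigma\notin T(\rho,j)\cup\{\rho\},
\end{equation}
because this rank is the number of paths from $\rho$ to~$\sigma$.

\begin{definition}
We define families $\cS_\alpha$ of subsets of $\Lambda$ recursively. Let
$\cS_0=\{\emptyset\}$, and let $\cS_\alpha=\bigcup_{\beta<\alpha}\cS_\beta$ for limit
ordinals~$\alpha$. A set $S$ belongs to $\cS_{\alpha+1}$ if
\[
W_\alpha(S)=\{\rho\in\Lambda\mid S\cap T(\rho,j)\in\cS_\alpha\text{ for all }j\ge1\}
\]
is cofinal.
\end{definition}

\begin{lemma}\label{lem:sets}
\leavevmode
\begin{enumerate}
\item[\rm(a)] The families $\cS_\alpha$ increase with $\alpha$ and are closed under
subsets and finite unions. The sets $W_\alpha(S)$ are upward closed.
\item[\rm(b)] $S\in\cS_1$ if and only if $S$ is disjoint from some large set. In
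particular, $\cS_1$ contains the finite sets.
\item[\rm(c)] Let $n\in\NN$. For each $\tau$ of length $n$, let
$S_\tau\in\cS_{\alpha+1}$ consist of extensions of~$\tau$. Then
$\bigcup_\tau S_\tau\in\cS_{\alpha+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We argue by induction. If $\cS_\alpha$ is closed under subsets, then so is
$\cS_{\alpha+1}$; moreover, $\cS_\alpha\subseteq\cS_{\alpha+1}$ and each
$W_\alpha(S)$ is upward closed. If $\cS_\alpha$ is also closed under finite unions,
then $W_\alpha(S\cup S')=W_\alpha(S)\cap W_\alpha(S')$, which is large for
$S,S'\in\cS_{\alpha+1}$. Limit stages are clear.

(b) If $S\in\cS_1$, the proper extensions of elements of $W_0(S)$ form a large set
disjoint from~$S$. Conversely, a large set disjoint from $S$ is contained in
$W_0(S)$.

(c) Let $S$ be the union. If $\rho\ge\tau$, then
$S\cap T(\rho,j)=S_\tau\cap T(\rho,j)$. Thus $W_\alpha(S)$ contains every
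$\rho\in W_\alpha(S_\tau)$ that extends~$\tau$, and these elements form a cofinal
set as $\tau$ varies.
\end{proof}

\begin{proposition}\label{prop:long}
For every $\alpha<\kappa^+$ there are an ordinal $\gamma$ and a set
$S\in\cS_\gamma\setminus\cS_\alpha$.
\end{proposition}

\begin{proof}
We construct sets $S(\alpha,\sigma)$, for $\alpha<\kappa^+$ and $\sigma\in\Lambda$,
with the following properties.
\begin{enumerate}
\item[(1)] Each $\upsilon\in S(\alpha,\sigma)$ satisfies $\upsilon\ge\sigma$ and
$w(k,|\upsilon|)=w(k,|\sigma|)$ for all $k<|\sigma|$.
\item[(2)] $S(\alpha,\sigma)\notin\cS_\alpha$.
\item[(3)] $S(\alpha,\sigma)\in\cS_\gamma$ for some~$\gamma$.
\end{enumerate}
Put $S(0,\sigma)=\{\sigma\}$. For $\alpha\ge1$ let
$C=\{\tau>\sigma\mid|\tau|^-=|\sigma|\}$. Choose a map $g\colon C\to\alpha$ such
that, for all $\beta<\alpha$ and $\rho\ge\sigma$, there is $\tau\in C$ with
$\tau>\rho$ and $g(\tau)=\beta$. If $X$ is a point, then $C$ is infinite and
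$\alpha$ is countable, and any map with infinite fibres will do. If $X$ is infinite,
apply a surjection $X\to\alpha$ to the last entry of~$\tau$. Now put
\[
S=S(\alpha,\sigma)=\bigcup_{\tau\in C}S(g(\tau),\tau).
\]
Property (1) follows by induction from Lemma~\ref{lem:weights}(i).

Suppose that $S\in\cS_\alpha$. Then $S\in\cS_{\beta+1}$ for some $\beta<\alpha$.
Choose $\rho\ge\sigma$ in $W_\beta(S)$, and then $\tau\in C$ with $\tau>\rho$ and
$g(\tau)=\beta$. By (1), $w(|\rho|,|\upsilon|)$ has the constant positive value
$w(|\rho|,|\tau|)$ for $\upsilon\in S(\beta,\tau)$. Hence
$S(\beta,\tau)\subseteq S\cap T(\rho,j)\in\cS_\beta$ for large~$j$, contrary to the
induction hypothesis. This proves~(2).

For (3), choose $\gamma$ such that $S(g(\tau),\tau)\in\cS_{\gamma+1}$ for all
$\tau\in C$. If $\upsilon\in S(g(\tau),\tau)$, then
$w(|\sigma|,|\upsilon|)=w(|\sigma|,|\tau|)\le1/|\tau|$ by (1) and
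Lemma~\ref{lem:weights}(ii). Therefore
\[
S\cap T(\sigma,j)\subseteq\bigcup_{n\le j}\ \bigcup_{\tau\in C,\,|\tau|=n}
S(g(\tau),\tau),
\]
and this set lies in $\cS_{\gamma+1}$ by Lemma~\ref{lem:sets}(a) and~(c). So
$W_{\gamma+1}(S)$ contains every extension of~$\sigma$. It also contains every
$\rho$ incomparable with~$\sigma$, since then $S\cap T(\rho,j)=\emptyset$. Thus
$S\in\cS_{\gamma+2}$.
\end{proof}

\begin{example}\label{exam:odd}
Let $\Lambda=\NN$, so that $\cS_1$ consists of the finite sets. The set of odd
numbers meets each $T(0,j)$ in a finite set, and hence lies in
$\cS_2\setminus\cS_1$. The argument above shows in the same way that
$\{n\ge1\mid n^-\text{ is odd}\}$ lies in $\cS_3\setminus\cS_2$.
\end{example}

\section{The Length of the Tower}\label{sect:tower}

Our aim is to show that $m_S\in A_\alpha$ precisely when $S\in\cS_\alpha$. We begin
with a converse to~\eqref{eq:rank}: on $T(\rho,j)$ the projection $p_\rho$ is so
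large that a single element of the ideal it generates in $A_1$ covers all
the~$x_\sigma$.

\begin{lemma}\label{lem:cover}
For all $\rho$ and $j$, the ideal of $A_1$ generated by $p_\rho$ contains an element
$z$ such that $x_\sigma z=x_\sigma$ for all $\sigma\in T(\rho,j)$.
\end{lemma}

\begin{proof}
For $\sigma\in T(\rho,j)$ we have $N_{|\sigma|}\le j\,\mu(|\rho|,|\sigma|)$. So we can
assign injectively to each edge $e$ from $*$ into $T(\rho,j)$ a pair $(i(e),f(e))$,
where $1\le i(e)\le j$ and $f(e)$ is an edge from $\rho$ to $r(e)$. Consider
\[
v_i=\sum_{i(e)=i}s_e^{\vphantom*}s_{f(e)}^*\qquad(1\le i\le j).
\]
The finite partial sums are partial isometries. Let
$W=\{\sigma\mid|\sigma|>|\rho|\}$. If $\xi$ ends in~$W$, then $s_f^*s_\xi\ne0$ for at
most one edge $f$ from~$\rho$, and $s_e^*s_\xi\ne0$ for at most one edge $e$
from~$*$. Hence the sums converge strictly in $M(K_W)\subseteq A_1$. Since
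$v_i=v_ip_\rho$, the element $z=\sum_iv_iv_i^*$ lies in the required ideal. For each
of the edges $e$ we have $s_e^*z=s_{f(e)}^*v_{i(e)}^*=s_e^*$, and the assertion
follows.
\end{proof}

The next quantity measures how well an element of $E$ can be approximated by
elements of $A$ near all vertices of a given set at once.

\begin{definition}
For $b\in E$ and $U\subseteq\Lambda$, let $\nu(b,U)$ be the infimum of all $\delta>0$
for which there are neighbourhoods $y_\sigma$ of $\sigma$ and elements
$a_\sigma\in A$, for $\sigma\in U$, such that
\begin{equation}\label{eq:nu}
\Bigl\|\sum_{\sigma\in\Sigma}y_\sigma(b-a_\sigma)\Bigr\|\le\delta
\qquad\text{for all finite }\Sigma\subseteq U.
\end{equation}
\end{definition}

Inequality~\eqref{eq:nu} persists when the $y_\sigma$ are replaced by smaller
neighbourhoods, as this amounts to multiplying by a projection on the left.

\begin{lemma}\label{lem:nu}
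\leavevmode
\begin{enumerate}
\item[\rm(a)] $\nu(b,U)$ increases with $U$, and
$\nu(b,U)\le\nu(b',U)+\|b-b'\|$.
\item[\rm(b)] $\nu(b,U)$ depends only on the elements $x_\sigma b$, $\sigma\in U$. It
vanishes if these lie in~$A$.
\item[\rm(c)] $\nu\bigl(b,\bigcup_jU_j\bigr)\le\sum_j\nu(b,U_j)$ for countably many
sets~$U_j$.
\item[\rm(d)] If $U_i$ consists of extensions of $\rho_i$, where the $\rho_i$ are
pairwise incomparable, then $\nu\bigl(b,\bigcup_iU_i\bigr)=\sup_i\nu(b,U_i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (a) and (b) are immediate; for the last claim in (b) take
$a_\sigma=x_\sigma b$. For (c), make the sets disjoint, choose the data separately
on each of them, and apply the triangle inequality. In (d), choose the data
separately on each~$U_i$. The sum in~\eqref{eq:nu} over $\Sigma\cap U_i$ lies in the
ideal of $E$ generated by~$p_{\rho_i}$. These ideals are mutually orthogonal by
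Lemma~\ref{lem:ideals}(b), so the norm of the whole sum is the maximum of the norms
of its parts.
\end{proof}

\begin{proposition}\label{prop:tight}
For every $b\in A_\alpha$ and $\delta>0$ there is $R\in\cS_\alpha$ such that
$\nu(b,\Lambda\setminus R)\le\delta$.
\end{proposition}

\begin{proof}
We use induction on~$\alpha$; the case $\alpha=0$ is Lemma~\ref{lem:nu}(b). By
Lemma~\ref{lem:nu}(a) it suffices to treat a dense set of elements~$b$. This takes
care of limit ordinals. In the step from $\alpha$ to $\alpha+1$ it allows us to
assume that $b\in M(J)$ for an essential ideal $J$ of~$A_\alpha$. The set $W=W(J)$
is large by Lemma~\ref{lem:ideals}.

If $\alpha=0$, then $x_\sigma\in J$ and so $x_\sigma b\in A$ for all $\sigma\in W$.
Thus $R=\Lambda\setminus W\in\cS_1$ will do.

Let $\alpha\ge1$. For each minimal element $\rho$ of $W$ and each $j\ge1$, take the
element $z=z_{\rho,j}$ from Lemma~\ref{lem:cover}. It lies in $J$, so
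$zb\in A_\alpha$. By induction there is $R_{\rho,j}\in\cS_\alpha$ with
$\nu(zb,\Lambda\setminus R_{\rho,j})\le2^{-j}\delta$. Put
\[
U_{\rho,j}=T(\rho,j)\setminus R_{\rho,j},\qquad
R=\Lambda\setminus\bigcup_{\rho,j}U_{\rho,j}.
\]
Since $x_\sigma zb=x_\sigma b$ for $\sigma\in T(\rho,j)$, we have
$\nu(b,U_{\rho,j})\le2^{-j}\delta$. The minimal elements of $W$ are pairwise
incomparable, so Lemma~\ref{lem:nu}(c) and~(d) give
$\nu(b,\Lambda\setminus R)\le\delta$. Finally,
$R\cap T(\rho,j)\subseteq R_{\rho,j}\in\cS_\alpha$. Hence $W_\alpha(R)$ contains the
minimal elements of $W$, and therefore all of~$W$. Thus $R\in\cS_{\alpha+1}$.
\end{proof}

The following estimate is what produces new multipliers.

\begin{lemma}\label{lem:absorb}
Let $b\in E$ be a contraction, $p\in A$ a projection and $U\subseteq\Lambda$. Suppose
that $\nu(b,U)<\delta$ and that $\rank\pi_\sigma(p)\le\eps N_{|\sigma|}$ for all
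$\sigma\in U$. Then there is $m'\in A_1$ such that
\[
\|(m_U-m')\,bp\|\le3\delta+(1+\delta)\sqrt\eps.
\]
\end{lemma}

\begin{proof}
Choose $y_\sigma=y_\sigma^{F_\sigma}$ and $a_\sigma$ satisfying~\eqref{eq:nu}. Let
$h_\sigma\in M_\sigma$ be the projection for which $\pi_\sigma(h_\sigma)$ is the range
projection of $\pi_\sigma(x_\sigma a_\sigma p)$. Its rank is at most
$\eps N_{|\sigma|}$, and $\pi_\sigma(x_\sigma(1-h_\sigma)a_\sigma p)=0$. By
Lemma~\ref{lem:local}(a) we may enlarge $F_\sigma$ so that
\begin{equation}\label{eq:error}
\|y_\sigma(1-h_\sigma)a_\sigma p\|\le2^{-|\sigma|}\delta.
\end{equation}
Let $\Gamma$ be the set of pairs $\sigma<\tau$ with $\sigma\in U$ and
$\tau\in F_\sigma$. Then $m'=m(\Gamma)\in A_1$ by Lemma~\ref{lem:first}.

The projection $m_U-m'$ is the sum of the $m_{\sigma,\tau}$ with $\sigma\in U$ and
$\tau\notin F_\sigma$, and each of these lies under~$y_\sigma$. By (E1) it suffices to
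estimate $\|qbp\|$ for a finite partial sum~$q$. Let $\Sigma$ be the finite set of
those $\sigma$ that occur in~$q$, and let $h=\sum_{\sigma\in\Sigma}h_\sigma$. As
$h_\sigma$ commutes with $y_\sigma$, we have
\[
qbp=q\sum_{\sigma\in\Sigma}y_\sigma(b-a_\sigma)p
+qh\sum_{\sigma\in\Sigma}y_\sigma a_\sigma p
+q\sum_{\sigma\in\Sigma}y_\sigma(1-h_\sigma)a_\sigma p.
\]
The first term has norm at most $\delta$ by~\eqref{eq:nu}. For the second,
$\|\sum_{\sigma\in\Sigma}y_\sigma a_\sigma\|\le1+\delta$ by~\eqref{eq:nu}, while
$\|qh\|\le\sqrt\eps$ by Lemma~\ref{lem:local}(b) and the orthogonality of
the~$x_\sigma$. In the third sum, the terms belonging to distinct $\sigma$ of the
same length lie in mutually orthogonal ideals, by Lemma~\ref{lem:ideals}(b). Hence
\eqref{eq:error} bounds its norm by $\sum_{n\ge0}2^{-n}\delta=2\delta$.
\end{proof}

We can now locate each $m_S$ in the tower.

\begin{theorem}\label{thm:exact}
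For every $S\subseteq\Lambda$ and every ordinal $\alpha$, we have $m_S\in A_\alpha$
if and only if $S\in\cS_\alpha$.
\end{theorem}

\begin{proof}
Suppose that $m_S\in A_\alpha$. By Proposition~\ref{prop:tight} there is
$R\in\cS_\alpha$ with $\nu(m_S,\Lambda\setminus R)<1/2$. On the other hand,
Lemma~\ref{lem:local}(c) with $h=x_\sigma$ shows that $\nu(m_S,\{\sigma\})\ge1/2$ for
each $\sigma\in S$. Hence $S\subseteq R$ and so $S\in\cS_\alpha$.

We prove the converse by induction. The case $\alpha=0$ and the limit case are
trivial, and the case $\alpha=1$ follows from Lemmas~\ref{lem:first}
and~\ref{lem:sets}(b). Let $\alpha\ge1$ and $S\in\cS_{\alpha+1}$. The ideal $J$ of
$A_\alpha$ generated by the $p_\rho$ with $\rho\in W_\alpha(S)$ is essential by
Lemma~\ref{lem:ideals}. We claim that $m_S\in M(J)$. Since $m_S$ is self-adjoint, it
is enough by (E2) to show that
\[
m_S\,b\,p_\rho\in A_\alpha
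\qquad\text{for all }\rho\in W_\alpha(S)\text{ and all contractions }b\in A_\alpha.
\]
Let $j\ge1$ and $\delta>0$. By Proposition~\ref{prop:tight}, choose
$R\in\cS_\alpha$ with $\nu(b,\Lambda\setminus R)<\delta$. The set
\[
S'=S\cap\bigl(R\cup T(\rho,j)\cup\{\rho\}\bigr)
\]
belongs to $\cS_\alpha$, so $m_{S'}\in A_\alpha$ by induction. By~\eqref{eq:rank},
Lemma~\ref{lem:absorb} applies to $U=S\setminus S'$ and $p=p_\rho$ with $\eps=2/j$.
It yields $m'\in A_1\subseteq A_\alpha$ such that
\[
\|m_Sbp_\rho-(m_{S'}+m')bp_\rho\|\le3\delta+(1+\delta)\sqrt{2/j}.
\]
As $(m_{S'}+m')bp_\rho\in A_\alpha$ and $j,\delta$ are arbitrary, the claim follows.
Thus $m_S\in A_{\alpha+1}$.
\end{proof}

\begin{theorem}\label{thm:main}
For every infinite cardinal $\kappa$ there is a unital, residually
finite-dimensional $C^*$-algebra $A$ of density~$\kappa$, which is a direct limit of
finite-dimensional $C^*$-algebras, such that
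\[
\Mit\alpha A\ne\Mit{\alpha+1}A\qquad\text{for all }\alpha<\kappa^+.
\]
\end{theorem}

\begin{proof}
Take the algebra $A$ of Section~\ref{sect:algebras}, for any $X$ with
$\max\{|X|,\aleph_0\}=\kappa$, and let $\alpha<\kappa^+$. By
Proposition~\ref{prop:long} and Theorem~\ref{thm:exact}, some $m_S$ lies in
$A_\gamma\setminus A_\alpha$ for some~$\gamma$. This would be impossible if
$A_{\alpha+1}=A_\alpha$.
\end{proof}

\begin{corollary}\label{cor:sep}
There is a separable, unital, primitive AF-algebra $A$, all of whose proper
quotients are finite-dimensional, such that $\Mit\alpha A\ne\Mit{\alpha+1}A$ for
every countable ordinal~$\alpha$.
\end{corollary}

\begin{proof}
Let $X$ be a point, so that $\Lambda=\NN$. By Lemma~\ref{lem:ideals}(a), every
non-zero ideal of $A$ contains $K_W$ for a cofinite set~$W$, and hence has finite
codimension. In particular $A$ is prime and, being separable, primitive.
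\end{proof}

\section{The Maximal $C^*$-Algebra of Quotients}\label{sect:qmax}

A closed right ideal of $A$ is called \emph{essential} if it has non-zero
intersection with every non-zero right ideal. By \cite[Theorem~4.8]{AM08}, the
maximal $C^*$-algebra of quotients $\qmax$ is the closure in $E$ of the set of those
$c$ for which $cL+c^*L\subseteq A$ for some essential closed right ideal~$L$. It
contains $\Mloc A$. Questions~7.2 and~7.4 of~\cite{AM08} ask whether it is always an
$AW^*$-algebra, and whether it contains all the algebras $\Mit kA$.

In this section $A$ is the separable algebra with $\Lambda=\NN$, and $S$ is the set
of odd numbers. By Example~\ref{exam:odd} and Theorem~\ref{thm:exact},
$m_S\in\Mit2A$.

\begin{proposition}\label{prop:qmax}
We have $\dist(m_S,\qmax)\ge1/4$.
\end{proposition}

\begin{proof}
Let $c\in E$ satisfy $\|c-m_S\|<1/4$. It suffices to show that the closed right
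ideal $L=\{a\in A\mid ca\in A\}$ is not essential. The right ideal $\pi_n(L)$ of
$B(H_n)$ consists of all operators with range in a certain subspace~$V_n$.

Fix an odd $n\ge5$. Let $h\in M_n$ be the projection for which $\pi_n(h)$ has range
$V_n\cap\pi_n(x_n)H_n$, and choose $a\in L$ with $\pi_n(a)=\pi_n(h)$. By
Lemma~\ref{lem:local}(a), $\|(a-h)y_n^F\|\to0$. Since $cay_n^F\in A$, we obtain
$\dist(m_Shy_n^F,A)<1/4$ for large~$F$. Lemma~\ref{lem:local}(c) now shows that $h$
has rank less than $N_n/2$. As $n^-=0$, it follows that
\[
\dim(H_n/V_n)>N_n/2>2N_n/n>P(0,n)=\rank\pi_n(p_0).
\]
The natural linear map from $Ap_0$ to the space of operators
$\pi_n(p_0)H_n\to H_n/V_n$ is surjective. Hence the elements of $Ap_0$ whose image
is injective form a dense open set. By Baire's theorem, some $b\in Ap_0$ has this
property for all odd $n\ge5$ at once. In particular, $b\ne0$.

Suppose that $ba\in L$ for some $a\in A$. Then $\pi_n(b)\pi_n(p_0a)$ has range
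in~$V_n$, so $\pi_n(p_0a)=0$ for all odd $n\ge5$. The intersection of the kernels of
these representations is zero, since every non-zero ideal contains some $p_k$ and
$\pi_n(p_k)\ne0$ for $n\ge k$. Thus $ba=bp_0a=0$, that is, $bA\cap L=0$.
\end{proof}

\begin{corollary}
For the algebra $A$ of Corollary~\ref{cor:sep}, $\qmax$ does not contain $\Mit2A$
and is not an $AW^*$-algebra.
\end{corollary}

\begin{proof}
The first assertion has just been proved. Suppose that $\qmax$ is an
$AW^*$-algebra, and let $q$ be the supremum of the $m_{n,l}$, $n\in S$, $l>n$, in its
projection lattice. Then $q\ge m_S$ in~$E$.

Let $\xi$ be a path which is not a single edge from~$*$. As in the proof of
Lemma~\ref{lem:first}, $(1-m_S)s_\xi$ belongs to~$A$. This element is annihilated on
the left by all the $m_{n,l}$ with $n\in S$, and hence by~$q$. Thus
$(q-m_S)s_\xi=0$. If $e$ is an edge from $*$ to~$n$, we can apply this to the proper
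extensions of $e$ and find that $(q-m_S)s_eK_W=0$, where $W=\{l\mid l>n\}$. By (E2),
$(q-m_S)s_e=0$ as well. So $q-m_S$ annihilates $K_\Lambda$, and therefore
$m_S=q\in\qmax$. This contradicts Proposition~\ref{prop:qmax}.
\end{proof}

\section{Some Open Questions}\label{sect:questions}

\begin{question}
Theorem~\ref{thm:main} gives towers of length at least $\kappa^+$, whereas counting
only shows that the length is less than $(2^\kappa)^+$. We do not know the exact
length even for the algebra of Corollary~\ref{cor:sep}.

\smallskip
\textit{Does the tower of every separable $C^*$-algebra have length at
most~$\omega_1$?}
\end{question}

\begin{question}
Theorem~\ref{thm:exact} locates the projections $m_S$, but it does not describe the
algebras $A_\alpha$ completely. It therefore gives no upper bounds.

\smallskip
\textit{Is every ordinal the exact length of the tower of some $C^*$-algebra?}
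\end{question}

\begin{question}
For infinite $X$, our algebras are not prime, by Lemma~\ref{lem:ideals}(b).

\smallskip
\textit{Are the lengths of the towers of prime $C^*$-algebras unbounded?}
\end{question}

\end{document}
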